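\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{The One-Round Voronoi Game by Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the one-round Voronoi game, Wilma chooses $n$ points in a rectangle of
aspect ratio $\rho\le 1$, Barney answers with $n$ points, and the player
whose Voronoi cells cover more area wins. Fekete and Meijer proved that
Barney wins if $n\ge3$ and $\rho>\sqrt2/n$, or if $n=2$ and
$\rho>\sqrt3/2$, and that Wilma wins otherwise.

We give a short, self-contained proof of this theorem. Instead of
computing the area of a Voronoi cell from the position of its site, we
bound it in terms of the width of the cell. Both thresholds, and both
directions of the theorem, then follow from one inequality for the second
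moment of an interval.
\end{abstract}

{\bf MSC-Classification}: 90B85, 91A05

\medskip
{\bf Keywords:} Voronoi game, competitive location, second moment,
centrally symmetric tiles.

\section{Introduction}

A firm that opens its stores first must expect a rival to pick sites with
full knowledge of its own. The study of such competition goes back to
Hotelling~\cite{H}. A geometric model is the {\em Voronoi game} of Ahn et
al.~\cite{A}, in which customers are spread uniformly over a board and go
to the nearest store. In its {\em one-round} version, Wilma places $n$
white points, and then Barney places $n$ black points. To win, a player
must attract more than half of the board.

On a line segment, Wilma wins by spacing her points evenly~\cite{A,C}.
Cheong et al.~\cite{C} showed that on a square Barney wins once $n$ is
large. Fekete and Meijer~\cite{FM} found the exact transition for
rectangles of aspect ratio $\rho\le1$:
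\begin{itemize}
\item Barney can force a win when $n=2$ and $\rho>\sqrt3/2$, and when
$n\ge3$ and $\rho>\sqrt2/n$. For every other pair $(n,\rho)$, Wilma can.
\end{itemize}
Later work has treated Manhattan distances~\cite{BFKK} and finite sets of
customers~\cite{BKM,BW}; we know of no other proof of this theorem.

The proof in~\cite{FM} first forces Wilma onto a grid, and then, by
computing an area in the $2\times2$ grid, onto a single row. Most of the
work lies in deciding how much one black point can take from a row. For
$n=2$ the point is moved along a circle, with cases according to the sides
of the board that its bisectors meet. For $n\ge3$ that result is combined
with a formula for the area taken from three cells and a polynomial
inequality in the two coordinates of the point.

We keep the reduction to a row as a plan, and simplify the proof as follows.
\begin{itemize}
\item One inequality about intervals replaces both analyses of the row. It
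yields Wilma's bound as well as Barney's winning point. We never locate a
vertex of the black cell or ask which white cells it meets.
\item The grid is obtained by looking at one extreme edge, and grids with
several rows and columns are excluded without calculation.
\end{itemize}

Some ingredients are not new, although we prove all of them.
Lemmas~\ref{le:sym} and~\ref{le:one}, with the ideas of their proofs, are
from~\cite{FM}, as are the statements of Lemmas~\ref{le:grid}
and~\ref{le:row}. The extreme edge is a short form of the familiar device
of following parallel edges through a tiling, which underlies the strips
of~\cite{FM} and the ``worms'' of parallelogram tilings~\cite{FH}. The
closing pigeonhole step is the usual one for the game on a segment.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:row} reduces
Wilma's choices to a row, and Section~\ref{sec:ratio} derives the
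thresholds. Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

The board $Q$ is a closed axis-parallel rectangle whose shorter side is
$\rho$ times its longer side. Wilma's set $W$ and Barney's set $B$ are
disjoint $n$-point subsets of $Q$. We write $|X|$ for the area of $X$. For
$w\in W$, let $C(w)\subseteq Q$ be the closed Voronoi cell of $w$ before
Barney moves. The {\em region} of a point $p\in Q\setminus W$ is
\[
R(p)=\{z\in Q:\ \|z-p\|\le\|z-w\|\text{ for all }w\in W\}.
\]
Cells and regions are convex polygons. Since bisectors have area zero,
Barney scores $|\bigcup_{p\in B}R(p)|$ and Wilma scores the rest.

An edge of $C(w)$ that does not lie on the boundary of $Q$ is also an edge
of $C(w')$, where $w'\in W$ is the mirror image of $w$ in the line of that
edge. We call $W$ a {\em grid} if its cells are congruent rectangles
arranged in rows and columns, with the white points at their centers.

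\section{A Reduction to One Row}
\label{sec:row}

For $w\in W$ and a vector $u\ne0$, consider the {\em half-cell}
\[
H(w,u)=\{z\in C(w):\ \langle z-w,u\rangle>0\}.
\]
A black point at $w+\varepsilon u$ takes every $z\in C(w)$ with
$\langle z-w,u\rangle>\varepsilon\|u\|^2/2$. So if $w+\varepsilon u\in Q$
for small $\varepsilon>0$, one black point takes all but an arbitrarily
small part of $H(w,u)$. We say that Barney {\em claims} this half-cell.

\begin{lemma}
\label{le:sym}
Barney wins unless every cell $C(w)$ is symmetric about $w$.
\end{lemma}

\begin{proof}
Suppose he cannot win. In each cell he can claim at least half of the
area: if $w$ is interior to $Q$, one of two opposite half-cells will do,
and if $w$ is on a side of $Q$, the inner normal gives him the whole cell.
Hence in no cell can he claim more than half. So every $w$ is interior,
and every line through $w$ bisects the area of $C(w)$. If $s(\varphi)$ is
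the distance from $w$ to the boundary of $C(w)$ in direction $\varphi$,
this says that $\frac12\int_\varphi^{\varphi+\pi}s^2$ is constant.
Differentiating gives $s(\varphi+\pi)=s(\varphi)$.
\end{proof}

\begin{lemma}
\label{le:grid}
Barney wins unless $W$ is a grid.
\end{lemma}

\begin{proof}
We may assume that every cell is symmetric about its white point. Suppose
some edge is not parallel to an axis. Among all edges of that slope, take
one whose line is highest. It is not on the boundary of $Q$, so it is an
edge of a cell above that line. The opposite edge of this cell has the
same slope and lies on a higher line, a contradiction.

Thus the cells are axis-parallel rectangles. A rectangle is determined by
its center and one edge, so cells sharing an edge are mirror images in
that edge. Hence $W$ is a grid.
\end{proof}

\begin{lemma}
\label{le:one}
If $|R(p)|>|Q|/(2n)$ for some $p$, then Barney wins.
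\end{lemma}

\begin{proof}
We may assume that $W$ is a grid, so every half-cell has area $|Q|/(2n)$.
Barney plays $p$ and claims $H(w,w-p)$ for $n-1$ of the white points $w$.
The points of $H(w,w-p)$ are closer to $w$ than to $p$, so these
half-cells miss $R(p)$. Together with $R(p)$ they have area greater than
$|Q|/2$.
\end{proof}

\begin{lemma}
\label{le:row}
Barney wins unless $W$ is a grid with a single row or a single column.
\end{lemma}

\begin{proof}
In a grid with at least two rows and two columns, some two cells share an
edge with an endpoint $v$ interior to $Q$. Let $p$ be the midpoint of this
edge. Then $R(p)$ contains a quarter of each of the two cells, of total
area $|Q|/(2n)$. As $v$ is strictly closer to $p$ than to $W$, the region
also contains a small disk around $v$, half of which lies outside the two
cells. Lemma~\ref{le:one} applies.
\end{proof}

\section{The Two Thresholds}
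\label{sec:ratio}

It remains to study a single row. After rotating and scaling, we have
\[
Q=[0,2n]\times[-r,r],\qquad W=\{(1,0),(3,0),\dots,(2n-1,0)\},
\]
and the area to beat is $|Q|/(2n)=2r$. We show that the critical value of
$r$ is
\[
c=\sqrt3\quad\text{for }n=2,\qquad\qquad c=\sqrt2\quad\text{for }n\ge3.
\]

Let $d(x)$ be the distance from $x$ to the nearest odd integer. Let
$p=(a,b)$, where $b\ge0$ by symmetry. A point $(x,y)\in Q$ has squared
distance $d(x)^2+y^2$ from $W$, so it lies in $R(p)$ exactly when
\begin{equation}
\label{eq:region}
(x-a)^2+b(b-2y)\le d(x)^2 .
\end{equation}
For $b>0$ the region is therefore the part of $Q$ on or above the graph of
\[
g(x)=\frac{b^2+(x-a)^2-d(x)^2}{2b};
\]
see Figure~\ref{fi:row}. An interval $I$ with length $L$ and midpoint $m$
has second moment $\int_I(x-a)^2\,dx=L^3/12+L(a-m)^2$. Hence
\begin{equation}
\label{eq:area}
\int_I(r-g)=rL-\frac{Lb}{2}-\frac{M(I)+L(a-m)^2}{2b},
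\qquad\text{where}\quad M(I)=\frac{L^3}{12}-\int_I d^2 .
\end{equation}
The quantity $M(I)$ depends on neither $p$ nor $r$. Both thresholds come
from minimizing it.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\filldraw[fill=black!15] (1.8,1.4)--(2,0.667)--(4,0)--(4.467,1.4)--cycle;
\draw (0,-1.4) rectangle (6,1.4);
\draw[dashed] (2,-1.4)--(2,1.4) (4,-1.4)--(4,1.4);
\foreach \x in {1,3,5}
  {\draw[fill=white] (\x,0) circle (2pt); \node[below] at (\x,-0.05) {$\x$};}
\fill (3.2,0.6) circle (2pt);
\node[right] at (3.2,0.6) {$p$};
\node at (2.7,1.05) {$R(p)$};
\node[right] at (4.25,0.7) {$g$};
\draw[|-|] (1.8,1.6)--(4.467,1.6) node[midway,above] {$I$};
\node[left] at (0,1.4) {$r$};
\node[left] at (0,-1.4) {$-r$};
\end{tikzpicture}
\caption{A region and its projection $I$ to the $x$-axis.}
\label{fi:row}
\end{figure}

\begin{lemma}
\label{le:moment}
Let $n\ge2$ and $0<\delta\le2$. Among the intervals $I\subseteq[0,2n]$ of
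length $L=2+\delta$,
\begin{itemize}
\item[(i)] every one satisfies $M(I)>c^2\delta^2/L$;
\item[(ii)] one satisfies $M(I)\le c^2\delta^2/2$ and has a midpoint $m$
with $d(m)\le\delta/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $d^2$ has period $2$ and integral $2/3$ over a period. So
$\int_Id^2=2/3+\int_Jd^2$, where $J$ is the initial piece of $I$ of length
$\delta$. Expanding $L^3/12$ gives
\[
M(I)=\delta+\frac{\delta^2}{2}+\frac{\delta^3}{12}-\int_Jd^2 .
\]

Let $n\ge3$. Modulo $2$, the piece $J$ is a subset of $[-1,1]$ of measure
$\delta$, and there $d(x)=1-|x|$. So the integral is largest when $J$ is
centered at an even integer, as it is for $I=[2-\delta/2,\,4+\delta/2]$.
Its value is then
$2\int_0^{\delta/2}(1-x)^2dx=\delta-\delta^2/2+\delta^3/12$, and
\[
\min M=\delta^2 .
\]

Let $n=2$. Now $J\subseteq[0,2]$, where $d(x)^2=(1-x)^2$ is convex and
symmetric about $1$. So the integral is largest when $J=[0,\delta]$, that
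is, for $I=[0,2+\delta]$. Its value is then $\delta-\delta^2+\delta^3/3$,
and
\[
\min M=\delta^2(6-\delta)/4 .
\]

The two minimizing intervals have midpoints $3$ and $1+\delta/2$, and they
satisfy (ii). Claim (i) amounts to $L>2$ in the first case, and to
$(2+\delta)(6-\delta)=12+\delta(4-\delta)>12$ in the second.
\end{proof}

Part (ii) tells Barney where to play.

\begin{lemma}
\label{le:barney}
If $n\ge2$ and $r>c$, then $|R(p)|>2r$ for some $p$.
\end{lemma}

\begin{proof}
Take $I$ from Lemma~\ref{le:moment}(ii), and let $a=m$ and $b=r\delta/2$.
Since $0\le d(x)\le1$ and $d(x)\le|x-a|+\delta/2$, we have
\[
(x-a)^2-d(x)^2\ \ge\ 2d(x)\bigl(|x-a|-d(x)\bigr)\ \ge\ -\delta .
\]
Thus $g\ge-1/r>-r$, and the vertical section of $R(p)$ at any $x\in I$ has
length $\max(0,r-g(x))$. By~\eqref{eq:area},
\[
|R(p)|\ \ge\ \int_I(r-g)\ \ge\ rL-\frac{Lb}{2}-\frac{c^2\delta^2}{4b}
\ =\ 2r+\delta\Bigl(\frac{r^2-c^2}{2r}-\frac{r\delta}{4}\Bigr).
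\]
This exceeds $2r$ for small $\delta$.
\end{proof}

Part (i) protects Wilma against wide regions. For narrow ones we use the
set
\[
S(a)=\{x\in[0,2n]:\ |x-a|<d(x)\},
\]
which a black point at $a$ would win in the game on a segment. If
$k-1<a<k+1$ with $k\in\{2,4,\dots,2n-2\}$, then $S(a)$ is the open interval
with endpoints $(a+k\pm1)/2$; it has length $1$ and contains $k$. Otherwise
$a<1$, or $a>2n-1$, or $a$ is an odd integer, and $S(a)$ is a possibly
empty interval of length less than $1$.

\begin{lemma}
\label{le:wilma}
Let $n=1$, or let $n\ge2$ and $r\le c$. If $b>0$, then $|R(p)|<2r$.
\end{lemma}

\begin{proof}
Let $I$ be the projection of $R(p)$ to the $x$-axis, and let $L$ be its
length.

Suppose $L=2+\delta>2$, so that $n\ge2$. Every point of $R(p)$ is within
distance $\sqrt{1+r^2}\le2$ of $W$, and hence of $p$. Thus $\delta\le2$.
By~\eqref{eq:area}, Lemma~\ref{le:moment}(i), and the inequality of
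arithmetic and geometric means,
\[
|R(p)|\ \le\ \int_I(r-g)\ <\
rL-\frac12\Bigl(Lb+\frac{c^2\delta^2}{Lb}\Bigr)
\ \le\ rL-c\delta\ \le\ 2r .
\]

Suppose $L\le2$. Let $\ell(y)$ be the length of the horizontal section of
$R(p)$ at height $y$. For $y<b/2$, inequality~\eqref{eq:region} shows that
this section is a compact subinterval of $S(a)$ or empty, so $\ell(y)<1$.
If the sections at $y$ and $-y$ are both nonempty, convexity of $R(p)$ gives
$\ell(y)+\ell(-y)\le2\ell(0)<2$. If one is empty, then
$\ell(y)+\ell(-y)\le L\le2$. So this sum is always at most $2$, and it is
less than $2$ for $0\le y<b/2$. Integrating over $0\le y\le r$ gives
$|R(p)|<2r$.
\end{proof}

The characterization now follows.

\begin{theorem}[Fekete and Meijer~\cite{FM}]
\label{th:main}
Barney has a winning strategy if $n=2$ and $\rho>\sqrt3/2$, or if $n\ge3$
and $\rho>\sqrt2/n$. For all other $n$ and $\rho$, Wilma has a winning
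strategy.
\end{theorem}

\begin{proof}
Let $n\ge2$ and $\rho>c/n$. By Lemma~\ref{le:row} we may assume that Wilma
plays a single row. Depending on its direction, $r=n\rho$ or $r=n/\rho$.
Either way $r>c$, and Barney wins by Lemmas~\ref{le:barney}
and~\ref{le:one}.

In the remaining cases Wilma plays the row parallel to a longest side, so
that $n=1$ or $r=n\rho\le c$. A black point off the $x$-axis has
$|R(p)|<2r$ by Lemma~\ref{le:wilma}. For $p=(a,0)$, the region is the
closure of $S(a)\times[-r,r]$. Hence every region has area at most $2r$,
and a region of area exactly $2r$ has one of the $n-1$ points
$(2,0),(4,0),\dots,(2n-2,0)$ in its interior. So among Barney's $n$
regions, either one has area less than $2r$, or two overlap in positive
area. He scores less than $2rn=|Q|/2$, and Wilma wins.
\end{proof}

\section{Conclusion}
\label{sec:conc}

The proof shows why there are two constants. To beat a row, Barney needs a
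region wider than a white cell, say by $\delta$. For $n\ge3$ he can split
the excess between two neighboring cells, at a cost of $M=\delta^2$. For
$n=2$ there is only one neighbor, and the cost is about $\frac32\delta^2$.
In both cases $c^2$ is twice the coefficient of $\delta^2$.

Identity~\eqref{eq:area} also accounts for a numerical finding
in~\cite{FM}. For a fixed interval with $M(I)>0$, its right-hand side is
largest at $a=m$ and $b=\sqrt{M(I)/L}$, where it equals
$rL-\sqrt{L\,M(I)}$. For a square with $n=2$ and $I=[0,2+\delta]$, the
maximum is at $\delta\approx0.654$. Reflected and scaled to the unit
square, this gives approximately the point $(0.668,0.616)$ and the area
$0.2548$ that Fekete and Meijer obtained by computer.

We have dealt only with who wins. The margin for the $2\times2$ grid and
the hardness result for polygons with holes are separate results
of~\cite{FM}. Their question about Barney's guaranteed margin against
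arbitrary white points would call, on the present route, for quantitative
forms of Lemmas~\ref{le:sym} and~\ref{le:grid}.

\end{document}
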